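\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\VEC}{\mathsf{VEC}}
\DeclareMathOperator*{\Res}{Res}

\title{Calculus Categories without Antiderivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cockett and Lemay proved that a differential category with antiderivatives is a calculus category, and left the converse open. We show that the converse is false. The opposite of the category of real vector spaces carries a differential structure which does not have antiderivatives, yet is a calculus category in infinitely many ways.

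We also show how much of the converse survives. If addition is cancellative, every integral transformation satisfying the second fundamental theorem comes from a one-sided inverse of Ehrhard's transformation $\JJ$. A differential category with antiderivatives is then a calculus category in exactly one way, with no monoidal or coherence hypothesis. If there are negatives, the obstruction to a two-sided inverse is nilpotent, so the converse holds for reduced modalities.

Further examples show that cancellation cannot be omitted from the uniqueness theorem, and that a differential category with a monoidal coalgebra modality may have integration without being a calculus category.
\end{abstract}

\section{Introduction}

A smooth $1$-form on $\mathbb{R}^n$ can be integrated along the segment from the origin to $x$:
\[
\sss\Big(\sum_i f_i\,\dd x_i\Big)(x)=\sum_i x_i\int_0^1 f_i(tx)\,dt .
\]
This operator satisfies both fundamental theorems of calculus:
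\begin{align*}
\dd\sss\alpha&=\alpha\quad\text{for closed }\alpha, \tag{\sf FTC1}\\
\sss\dd f+f(0)&=f. \tag{\sf FTC2}
\end{align*}
It is also determined by differentiation, because $f\mapsto\int_0^1f(tx)\,dt$ is the inverse of $\JJ=1+\sum_i x_i\partial_i$. This paper asks whether the fundamental theorems force an integral to arise in this way.

The question can be posed in any differential category of Blute, Cockett and Seely \cite{BCS06}. Ehrhard \cite{Ehr} constructed an integral by assuming that $\JJ$ is invertible. Cockett and Lemay \cite{CL} then axiomatized integration on its own, and called a differential category with an integral satisfying both fundamental theorems a \emph{calculus category}. They say that a differential category \emph{has antiderivatives} if a variant $\KK$ of $\JJ$ is invertible. Their main theorem is that a differential category with antiderivatives is a calculus category.

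They also proved the converse for \emph{monoidal} coalgebra modalities, and showed that the integral is then unique provided it satisfies an additional coherence, {\bf [s.m]}. For general modalities they obtained a converse by assuming a further equation between $\dd$ and $\sss$. Lemay \cite{Lem} strengthened the monoidal converse by showing that the second fundamental theorem is needed only at the monoidal unit. Cruttwell, Lemay and Lucyshyn-Wright \cite{CLL} proved that the free $C^\infty$-ring modality, which is not monoidal, has antiderivatives. The parallel uniqueness problem for deriving transformations was settled by Vienney \cite{Vie}. The conclusion of \cite{CL} lists two missing examples: a calculus category without antiderivatives, and a differential category with a monoidal modality which has integration but is not a calculus category. To our knowledge, neither has been exhibited since.

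Our main result, Theorem \ref{main}, provides the first example, on vector spaces over any proper subfield of $\CC$. Neither $\KK$ nor $\JJ$ is invertible there, and infinitely many integral transformations satisfy both fundamental theorems. The second example is much easier and is given in Example \ref{exmon}.

In the positive direction, we show that when addition is cancellative the integral of a calculus category always comes from a one-sided inverse of $\JJ$ (Proposition \ref{psi}). This sharpens the main theorem of \cite{CL} from existence to existence and uniqueness, and makes {\bf [s.m]} automatic in the monoidal case (Theorem \ref{unique}). Cancellation is needed, even for monoidal modalities (Example \ref{exrel}). When there are negatives, the failure of the inverse to be two-sided is nilpotent. So no modality whose algebras consist of real-valued functions can be a counterexample.

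Accordingly, our counterexample is a square-zero extension of the polynomial modality. Informally, it contains delta functions on hypersurfaces transverse to the rays from the origin, but not the corresponding Heaviside functions, and the integral sends these delta functions to zero. The difficulty is that a modality must allow arbitrary polynomial substitutions, which destroy transversality. We therefore adjoin all radial integrals formally, and then keep those on which a residue measuring the Heaviside part vanishes.

\subsection{Conventions and the Term Calculus}

As in \cite{CL}, \emph{additive} means enriched in commutative monoids, and biproducts are not assumed. Addition is \textbf{cancellative} if $f+h=g+h$ implies $f=g$ for parallel maps. We work throughout in the opposite of the differential category, so that the coalgebra modality $!$ becomes an algebra modality $S$, and we compose from right to left. A formula of \cite{CL} such as $\sss\dd+{!}(0)=1$ therefore keeps its shape.

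We describe maps using variables $f,g$ of type $SA$, $a,b$ of type $A$, and $\alpha,\beta$ of type $SA\otimes A$. An equation in which each summand uses each variable once denotes an equality of maps out of the tensor product of the types. This makes sense in every additive symmetric monoidal category. The expression $\dd f=\sum f_i\otimes x_i$ is Sweedler notation for the two outputs of $\dd$.

\section{Calculus Categories}

\subsection{Deriving and Integral Transformations}

An \textbf{algebra modality} is a monad $(S,\mu,\eta)$ with a natural commutative monoid structure on each $SA$ which is preserved by $\mu$. We write $a$ for $\eta(a)$, and let $SA$ act on the first factor of $SA\otimes A$. We call $\alpha$ \textbf{closed} if $(\dd\otimes1)\alpha$ is symmetric in its last two factors, with $\dd$ as below.

\begin{definition}
A \textbf{deriving transformation} is a natural transformation $\dd:SA\to SA\otimes A$ such that:
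\begin{enumerate}[{\bf [d.1]}]
\item $\dd1=0$;
\item $\dd(fg)=f\,\dd g+g\,\dd f$;
\item $\dd a=1\otimes a$;
\item $\dd\mu F=\sum\mu(F_i)\,\dd g_i$, where $F$ has type $SSA$ and $\dd F=\sum F_i\otimes g_i$;
\item $\dd f$ is closed.
\end{enumerate}
An \textbf{integral transformation} is a natural transformation $\sss:SA\otimes A\to SA$ such that, writing $\PP_af=\sss(f\otimes a)$:
\begin{enumerate}[{\bf [s.1]}]
\item $\PP_a1=a$;
\item $\sss(\alpha)\,\sss(\beta)=\sss(\sss(\alpha)\beta)+\sss(\sss(\beta)\alpha)$;
\item $\PP_a\PP_bf=\PP_b\PP_af$.
\end{enumerate}
\end{definition}

\begin{definition}
A \textbf{differential category} is given by an algebra modality with a deriving transformation. An integral transformation makes it a \textbf{calculus category} if it satisfies:
\begin{enumerate}[(i)]
\item the \textbf{Second Fundamental Theorem}: $\sss\dd+S(0)=1$;
\item the \textbf{Poincar\'e condition}: $(1\otimes\dd\sss)h=h$ for every $h:X\to Y\otimes SA\otimes A$ such that $(1\otimes\dd\otimes1)h$ is symmetric in its last two factors.
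\end{enumerate}
\end{definition}

We call $S$ \textbf{monoidal} if the corresponding coalgebra modality is monoidal. In the presence of finite biproducts, this means that the canonical Seely maps, from $SA\otimes SB$ to $S(A\oplus B)$ and from the monoidal unit to $S0$, are invertible \cite[Theorem 3.1.6]{BCS15}.

\subsection{$\LL$, $\KK$ and $\JJ$}

Put $\dd^\circ(f\otimes a)=fa$ and
\[
\LL=\dd^\circ\dd,\qquad \KK=\LL+S(0),\qquad \JJ=\LL+1 .
\]
A differential category has \textbf{antiderivatives} if $\KK$ is invertible. We need the following results.

\begin{theorem}[Cockett and Lemay {\cite[Sections 5.1 and 6]{CL}}]\label{known}
In a differential category:
\begin{enumerate}[(i)]
\item If $\JJ$ is invertible, then $\dd^\circ(\JJ^{-1}\otimes1)$ is an integral transformation satisfying the Poincar\'e condition.
\item If $\KK$ is invertible, then so is $\JJ$, and $\dd^\circ(\JJ^{-1}\otimes1)=\KK^{-1}\dd^\circ$ gives a calculus category. If $S$ is monoidal, this integral also satisfies the coherence {\bf [s.m]} of \cite[Section 3.6]{CL}.
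\item Suppose that some integral transformation satisfies the Second Fundamental Theorem. If $\JJ$ is invertible, or if $S$ is monoidal, then $\KK$ is invertible.
\end{enumerate}
\end{theorem}

\section{From Calculus Categories to Antiderivatives}

\subsection{A One-Sided Inverse of $\JJ$}

Given an integral transformation, define a natural transformation $\Psi:SA\to SA$ by
\[
\Psi f=\mu\,\sss_{SA}\big(S(\eta)f\otimes1\big).
\]
This is the map which is shown in \cite[Section 6.3]{CL} to invert $\JJ$ under an additional equation. Half of that conclusion holds without the equation.

\begin{proposition}\label{psi}
Suppose that addition is cancellative and that $\sss$ is an integral transformation satisfying the Second Fundamental Theorem. Then:
\begin{enumerate}[{\bf [P.1]}]
\item $\PP_b(af)=\PP_a(bf)$;
\item $b\,\PP_af=a\,\PP_bf$;
\item $\PP_a\JJ f=af$;
\item $\sss=\dd^\circ(\Psi\otimes1)$ and $\Psi\JJ=1$.
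\end{enumerate}
\end{proposition}

\begin{proof}
Naturality gives $\dd S(0)=0$ and $S(0)(af)=0$.

{\bf [P.1]}: Write $f=h+c$, where $h=\sss\dd f$ and $c=S(0)f$. The Second Fundamental Theorem applied to $ac$ gives $ac=\PP_ac$. So $\PP_b(ac)=\PP_b\PP_ac$ is symmetric in $a$ and $b$ by {\bf [s.3]}. Likewise $q=\sss(a\otimes b)=\PP_b\PP_a1$ is symmetric. Now {\bf [s.2]} for $a\otimes b$ and $\dd f$ reads
\[
qh=\sss(q\,\dd f)+\PP_b(ah).
\]
Exchanging $a$ and $b$ and cancelling $\sss(q\,\dd f)$ shows that $\PP_b(ah)$ is symmetric too.

{\bf [P.2]}: Axiom {\bf [s.2]} for $1\otimes b$ and $f\otimes a$ gives $b\,\PP_af=\PP_a(bf)+\PP_b\PP_af$. The right side is symmetric by {\bf [P.1]} and {\bf [s.3]}.

{\bf [P.3]}: Write $\dd f=\sum f_i\otimes x_i$. By the Second Fundamental Theorem and {\bf [P.1]},
\[
af=\sss\dd(af)=\PP_af+\sum\PP_{x_i}(af_i)=\PP_af+\sum\PP_a(x_if_i)=\PP_a\JJ f .
\]

{\bf [P.4]}: Use {\bf [P.2]} at the object $SA$, with $S(\eta)f$, $\eta(a)$ and the unit $1$ of $SA$ in place of $f$, $a$ and $b$, and then apply $\mu$. Since $\sss$ is natural, $\mu$ is multiplicative and $\mu\eta=\mu S(\eta)=1$, we obtain $\PP_af=a\,\Psi f$. In the same way, {\bf [P.3]} with $S(\eta)f$ and $1$ in place of $f$ and $a$ gives $\Psi\JJ f=f$, by naturality of $\JJ$.
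\end{proof}

\subsection{Nilpotence and Uniqueness}

\begin{proposition}\label{nil}
In the situation of Proposition \ref{psi}, suppose that maps have negatives, and put $\Pi=1-\JJ\Psi$. Then $(\Pi f)(\Pi f')(\Pi f'')=0$.
\end{proposition}

\begin{proof}
By {\bf [P.4]} we have $\Psi\Pi=0$, and so $\PP_a\Pi f=0$. From $\JJ S(0)=S(0)$ we get $\Psi S(0)=S(0)$, and hence $S(0)\Pi=\Pi S(0)=0$. Therefore $g\,\Pi f'=\sss\dd(g\,\Pi f')$. Axiom {\bf [s.2]} for $\dd(g\,\Pi f')$ and $\Pi f\otimes a$ now gives
\[
\PP_a\big(g\,(\Pi f)(\Pi f')\big)=0 .
\]
By {\bf [d.2]}, it follows that $\sss\dd$ annihilates the triple product. So does $S(0)$, and the Second Fundamental Theorem shows that the product is zero.
\end{proof}

\begin{definition}
An algebra modality is \textbf{reduced} if a map $h:X\to SA$ is zero whenever the product $h(x)h(x'):X\otimes X\to SA$ is zero.
\end{definition}

On vector spaces this holds as soon as no $SV$ has a nonzero nilpotent element.

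\begin{theorem}\label{unique}
Consider a differential category with cancellative addition.
\begin{enumerate}[(i)]
\item If it has antiderivatives, then $\KK^{-1}\dd^\circ$ is the only integral transformation satisfying the Second Fundamental Theorem.
\item Suppose that $S$ is monoidal, or that maps have negatives and $S$ is reduced. If an integral transformation $\sss$ satisfies the Second Fundamental Theorem, then $\KK$ is invertible and $\sss=\KK^{-1}\dd^\circ$. In particular $\sss$ satisfies the Poincar\'e condition and, in the monoidal case, {\bf [s.m]}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{known}(ii), $\JJ$ is invertible. Then {\bf [P.4]} gives $\Psi=\JJ^{-1}$ and $\sss=\KK^{-1}\dd^\circ$.

(ii) In the reduced case, Proposition \ref{nil} shows that the map $(\Pi f)(\Pi f')$ has square zero. Hence it is zero, and so is $\Pi$. Thus $\JJ$ is invertible. In both cases $\KK$ is invertible by Theorem \ref{known}(iii), and (i) applies.
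\end{proof}

For instance, the calculus structures on convenient vector spaces \cite{Lem} and on free $C^\infty$-rings \cite{CLL} are the only ones extending their differential structures.

\section{Square-Zero Extensions}

In this section we reduce the construction of a counterexample to a linear problem. Let $\Bbbk$ be a field of characteristic zero. The modality $\Sym$ on $\VEC_\Bbbk$ has antiderivatives, since $\LL$ multiplies a homogeneous polynomial by its degree.

\subsection{Substitution Modules}

\begin{definition}\label{sub}
A \textbf{substitution module} $M$ consists of $\Bbbk[x_1,\dots,x_n]$-modules $M_n$ for $n\ge0$, with $M_0=0$, together with commuting linear operators $\partial_1,\dots,\partial_n$ on $M_n$ and linear maps $\psi^*:M_n\to M_{n'}$, contravariantly functorial in polynomial maps $\psi:\Bbbk^{n'}\to\Bbbk^n$. For polynomials $q$ and $h\in M_n$ we require:
\begin{enumerate}[{\bf [M.1]}]
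\item $\partial_i(qh)=(\partial_iq)h+q\,\partial_ih$;
\item $\psi^*(qh)=(q\circ\psi)\,\psi^*h$;
\item $\partial_j\psi^*h=\sum_i(\partial_j\psi_i)\,\psi^*\partial_ih$.
\end{enumerate}
\end{definition}

For a space $V$ with basis $x_1,\dots,x_n$ put $M(V)=M_n$. For general $V$, let $M(V)$ be the colimit over its finite-dimensional subspaces. Then $M(V)$ is a $\Sym V$-module, and it is functorial in algebra maps $\Sym V\to\Sym V'$. Define the algebra
\[
S_MV=\Sym V\oplus M(V),\qquad M(V)^2=0,
\]
and put $\dd f=\sum_i\partial_if\otimes x_i$. By {\bf [M.3]}, this does not depend on the choice of subspace or basis.

\begin{lemma}\label{modality}
$S_M$ is an algebra modality on $\VEC_\Bbbk$, and $\dd$ is a deriving transformation for it.
\end{lemma}

\begin{proof}
Let $\eta$ be the inclusion of $V$. Given a linear map $f:V\to S_MV'$, let $f_0:\Sym V\to\Sym V'$ be the algebra map induced by its polynomial part. Define $f^\sharp:S_MV\to S_MV'$ to be the algebra map extending $f$ on $\Sym V$, and to be $M(f_0)$ on $M(V)$. This is an algebra map by {\bf [M.2]} and $M(V')^2=0$.

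Clearly $\eta^\sharp=1$ and $f^\sharp\eta=f$. The algebra maps $g^\sharp f^\sharp$ and $(g^\sharp f)^\sharp$ agree on $V$, and both equal $M(g_0f_0)$ on $M(V)$. So we have a monad. It is an algebra modality because every $f^\sharp$ is an algebra map.

The axioms other than {\bf [d.4]} are immediate. Axiom {\bf [d.4]} and the naturality of $\dd$ are both instances of
\[
\dd f^\sharp(F)=\sum_if^\sharp(\partial_iF)\,\dd(f(x_i)).
\]
For polynomial $F$ this follows from {\bf [d.2]}. For $F\in M(V)$ it is {\bf [M.3]}, because only the polynomial part of $f(x_i)$ contributes to the right side.
\end{proof}

\subsection{Euler Complements}

On $M_n$ we have $S_M(0)=0$, so that $\KK=\LL=\sum_ix_i\partial_i$.

\begin{definition}
An \textbf{Euler complement} in $M$ is a family of $\Bbbk[x_1,\dots,x_n]$-submodules $I_n\subseteq M_n$, preserved by $\psi^*$ for all \emph{linear} $\psi$, such that for every integer $r\ge0$ the following map is bijective:
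\[
M_n\oplus I_n\to M_n,\qquad (h,\iota)\mapsto(\LL+r)h+\iota .
\]
We call $M$ \textbf{exact} if, whenever $h_1,\dots,h_n\in M_n$ satisfy $\partial_ih_j=\partial_jh_i$ for all $i,j$, there is $h\in M_n$ with $\partial_ih=h_i$ for all $i$.
\end{definition}

\begin{proposition}\label{complement}
An Euler complement $I$ determines an integral transformation $\sss$ for $S_M$ which satisfies the Second Fundamental Theorem. Moreover:
\begin{enumerate}[(i)]
\item for $h\in M_n$, we have $\sss(h\otimes x_1)=0$ if and only if $x_1h\in I_n$;
\item if $M$ is exact, then $\sss$ satisfies the Poincar\'e condition;
\item if $I\ne0$, then neither $\KK$ nor $\JJ$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\Psi_r:M_n\to M_n$ by $\Psi_r((\LL+r)h+\iota)=h$. Linear substitutions commute with $\LL$ and preserve $I$, so they commute with $\Psi_r$. Thus $\Psi_r$ extends naturally to every $M(V)$. Since $x_i(\LL+r+1)=(\LL+r)x_i$ and $x_iI_n\subseteq I_n$, we have $\Psi_rx_i=x_i\Psi_{r+1}$. Put
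\[
\sss=\KK^{-1}\dd^\circ\ \text{ on }\Sym V\otimes V,\qquad \sss=\Psi_0\dd^\circ\ \text{ on }M(V)\otimes V .
\]
For polynomial arguments all the axioms hold by Theorem \ref{known}(ii). For $h\in M(V)$ we have $\sss\dd h=\Psi_0\LL h=h$, and $\PP_a\PP_bh=ab\,\Psi_2\Psi_1h$ is symmetric in $a$ and $b$.

It remains to check {\bf [s.2]}. If both arguments lie in $M(V)\otimes V$, every term is zero. Let $\alpha$ be polynomial and $\beta\in M(V)\otimes V$, and put $q=\sss\alpha$ and $h=\sss\beta$. Then $\dd^\circ\alpha=\LL q$ and $\dd^\circ\beta=\LL h+\iota$ with $\iota\in I$. Therefore
\[
\sss(q\beta+h\alpha)=\Psi_0\big(\LL(qh)+q\iota\big)=qh .
\]

Statement (i) holds because $\ker\Psi_0=I_n$. Statement (iii) holds because the cokernels of $\KK$ and $\JJ$ on $M_n$ are isomorphic to $I_n$. For (ii), choosing bases of $X$ and $Y$ reduces the Poincar\'e condition to $\dd\sss\alpha=\alpha$ for closed elements $\alpha\in S_MV\otimes V$. We may take $V$ finite-dimensional, since subspaces are retracts. By exactness and the polynomial case, $\alpha=\dd f$ for some $f$, and $\dd\sss\dd f=\dd f$ by the Second Fundamental Theorem.
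\end{proof}

\section{Residues}

This section contains the analytic input: a family of functionals which satisfy Stokes' formula and depend only on Taylor coefficients at the origin. We follow the method of Atiyah \cite{Ati} and of Bernstein and Gelfand \cite{BG} for continuing complex powers. Integration against a conjugate logarithmic form is familiar from single-valued integration \cite{BD}, and the support argument below is a variant of the dimension principle for residue currents \cite{AW}.

\begin{definition}
A polynomial $P\in\CC[u_1,\dots,u_m]$ is \textbf{admissible} if $P(0)=0$ and $P$ does not vanish identically on any coordinate axis.
\end{definition}

We allow $m=0$. Setting a variable to zero preserves admissibility. For $m\ge1$, an integer $\nu\ge0$, a smooth function $F$ with compact support in the open unit ball, and $\operatorname{Re}z$ large, put
\[
Z_\nu(z;F)=\int_{\CC^m}F\,P^{-\nu}\,|P|^{2z}\,\frac{dV}{\bar u_1\cdots\bar u_m},
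\]
where $dV$ is Lebesgue measure.

\begin{lemma}\label{poles}
Let $P$ be admissible. Then $Z_\nu(z;F)$ extends meromorphically to a right half-plane containing $0$. There is a constant $C$, depending only on $P$, such that each coefficient of the principal part at $z=0$ is a fixed linear combination of the derivatives of $F$ at the origin of order at most $C(\nu+1)$.
\end{lemma}

\begin{proof}
By Hironaka's theorem \cite{Hir}, there is a proper birational map $\varpi$ from a smooth variety to $\CC^m$ which is an isomorphism off the hypersurface $Pu_1\cdots u_m=0$, and under which this hypersurface pulls back to a divisor with normal crossings. Put $\Omega=\bigwedge_j du_j/u_j$. Near any point upstairs there is a coordinate polydisc on which each $u_j$ is a unit times a monomial and, up to holomorphic units,
\[
P=\prod_iw_i^{a_i},\qquad \Omega=\prod_iw_i^{c_i}\,dw_1\wedge\dots\wedge dw_m .
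\]
Here $c_i\ge-1$, since $\Omega$ is a wedge product of logarithmic $1$-forms.

Cover the preimage of the closed unit ball by finitely many such charts and take a partition of unity. Then $Z_\nu$ is a finite sum of integrals
\[
\int F_z\prod_iw_i^{-\nu a_i}\,|w_i|^{2a_iz}\,\bar w_i^{\,c_i}\;dV,
\]
where $F_z$ is $F\circ\varpi$ times a compactly supported smooth function which is entire in $z$. For each $i$ with $a_i>0$, integrate by parts $\nu a_i+1$ times using
\[
\frac{\partial}{\partial\bar w}\big(w^{-\nu a}|w|^{2az}\bar w^{\,c+1}\big)=(az+c+1)\,w^{-\nu a}|w|^{2az}\bar w^{\,c}.
\]
The resulting integral is holomorphic on the half-plane where $a_i\operatorname{Re}z>-1$ for all $i$. It is divided by the product of the factors
\begin{equation}\label{factors}
a_iz+c_i+l\qquad(a_i>0,\quad 1\le l\le\nu a_i+1).
\end{equation}
This gives the continuation, and shows that the Laurent coefficients at $0$ are distributions of order at most $C(\nu+1)$. A distribution supported at a point is a combination of derivatives at that point, up to its order \cite[Theorem 2.3.4]{Hor}. So it remains to prove that there is no pole at $z=0$ when $F$ vanishes near the origin.

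For such $F$ we may use only charts disjoint from $\varpi^{-1}(0)$. By \eqref{factors}, it suffices to show that $a_i>0$ implies $c_i\ge0$ in such a chart. Let $D=\{w_i=0\}$, and let $T$ be the set of $j$ such that $u_j$ is not identically zero on $D$. Then $T$ is nonempty, and $\varpi(D)$ lies in the coordinate subspace $\CC^T$. By admissibility, $P|_{\CC^T}$ is a nonzero polynomial. It vanishes on $\varpi(D)$, so $D\to\CC^T$ is nowhere a submersion. Hence $\bigwedge_{j\in T}du_j$ restricts to zero on $D$. Near a general point of $D$ we can therefore write
\[
\bigwedge_{j\in T}\frac{du_j}{u_j}=dw_i\wedge\xi_1+w_i\xi_2,\qquad
\bigwedge_{j\notin T}\frac{du_j}{u_j}=\frac{dw_i}{w_i}\wedge\xi_3+\xi_4,
\]
with $\xi_1,\dots,\xi_4$ holomorphic. The wedge product of these two forms is holomorphic, so $c_i\ge0$.
\end{proof}

\begin{proposition}\label{ell}
There are linear maps $\ell_P:\CC[u_1,\dots,u_m][\lambda]\to\CC[[\theta]]$, one for each admissible $P$, with $\ell_P=0$ when $m=0$, such that:
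\begin{enumerate}[{\bf [R.1]}]
\item For $g\in\CC[u]$, the coefficient of $\theta^j$ in $\ell_P(g\lambda^k)$ depends only on the terms of $g$ of degree at most $C(j+k+2)$, where $C$ depends only on $P$.
\item For $g\in\CC[u][\lambda]$, we have $\ell_P(\partial_{u_i}g+\lambda g\,\partial_{u_i}P)=\ell_{P|_{u_i=0}}(g|_{u_i=0})$.
\item If $m=1$, $P'(0)\neq0$ and $g\in\CC[u]$, then
\[
\ell_P(g\lambda^k)=(-1)^k\sum_{j\ge0}\frac{(j+k)!}{j!}\,\theta^j\,\Res_{u=0}\frac{g\,du}{P^{j+k+1}} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_{jk}(y)=(z-j-1)\cdots(z-j-k)\,y^{-j-k-1}|y|^{2z}$, so that $\partial f_{jk}/\partial y=f_{j,k+1}$. Choose a cutoff function $\chi$ equal to $1$ near the origin. For $m\ge1$, define the coefficient of $\theta^j$ in $\ell_P(g\lambda^k)$ to be
\[
\frac{(-1)^{m-1}}{\pi^m}\,\Res_{z=0}\int_{\CC^m}\chi\,g\,f_{jk}(P)\,\frac{dV}{\bar u_1\cdots\bar u_m}.
\]

{\bf [R.1]}: This follows from Lemma \ref{poles}, which also shows that $\ell_P$ is independent of $\chi$.

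{\bf [R.2]}: Let $g\in\CC[u]$. For large $\operatorname{Re}z$, the function $F=\chi gf_{jk}(P)$ is of class $C^1$. The Cauchy--Pompeiu formula in the variable $u_i$ gives
\[
\int_\CC\frac{\partial F}{\partial u_i}\,\frac{dV(u_i)}{\bar u_i}=-\pi F|_{u_i=0},
\]
and we have
\[
\frac{\partial F}{\partial u_i}=\chi\big((\partial_{u_i}g)\,f_{jk}(P)+g\,(\partial_{u_i}P)\,f_{j,k+1}(P)\big)+(\partial_{u_i}\chi)\,g\,f_{jk}(P).
\]
Integrate over the remaining variables, continue in $z$, and take residues. The last term contributes nothing, by Lemma \ref{poles}. This proves {\bf [R.2]} for $g\lambda^k$. When $m=1$ the boundary term is $F(0)=0$, as required.

{\bf [R.3]}: Write $P=u\epsilon(u)$ and take $\chi$ radial with small support. For $\nu\ge1$, expand $g\epsilon^{-\nu}|\epsilon|^{2z}=\sum c_{ab}(z)u^a\bar u^b$. Polar coordinates give
\[
Z_\nu(z;\chi g)=2\pi\sum_{b\ge0}c_{b+\nu-1,\,b}(z)\int_0^\infty\chi(t)\,t^{2z+2b-1}\,dt .
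\]
Only the term $b=0$ can have a pole at $z=0$. The pole is simple, with residue $\pi c_{\nu-1,0}(0)=\pi\Res_{u=0}(gP^{-\nu}du)$. Now take $\nu=j+k+1$.
\end{proof}

By {\bf [R.1]}, each $\ell_P$ extends coefficientwise to a map $W[[u]][\lambda]\to W[[\theta]]$ for any complex vector space $W$, and {\bf [R.1]} to {\bf [R.3]} remain true.

\section{A Calculus Category without Antiderivatives}

We now construct an exact substitution module with nonzero Euler complements. Fix a proper subfield $\Bbbk$ of $\CC$ and an infinite-dimensional complex vector space $W$.

\subsection{Thin Series}

To obtain exactness we need coefficients which behave like power series, but in which every series in a single variable is zero.

\begin{definition}
Let $v$ be a finite list of variables. A series $g\in W[[v]]$ is \textbf{thin} if the span of its coefficients of degree at most $N$ has dimension $O(N)$. The thin series form a subspace, and $B(v)$ denotes the quotient of $W[[v]]$ by it.
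\end{definition}

A linear operation preserves thinness if, for some constant $C$, each output coefficient of degree $N$ is a linear combination of input coefficients of degree at most $C(N+1)$. So the following operations descend to $B$: multiplication by scalar series, partial differentiation, termwise integration, and substitution of scalar series without constant term.

\begin{lemma}\label{thin}
\begin{enumerate}[(i)]
\item If $g\in B(v)$ and $\partial_{v_i}g=0$, then $g=g|_{v_i=0}$.
\item $B(v)=0$ if and only if $v$ has at most one variable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate termwise in $v_i$. For (ii), a series in one variable has only $N+1$ coefficients of degree at most $N$. In two or more variables, a series with linearly independent coefficients is not thin.
\end{proof}

\subsection{Formal Integrals}

Let $x=(x_1,\dots,x_n)$ and $p\in\CC^n$. The next definition is a local version of Ayoub's presentation of periods by Stokes relations \cite{Ayo}.

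\begin{definition}
A \textbf{phase} at $p$ is a number $m\ge0$ with a polynomial $\Phi\in\Bbbk[x,u_1,\dots,u_m]$ such that $\Phi(p,0)\notin\Bbbk$ and $\Phi(p,u)-\Phi(p,0)$ is admissible. A phase defines commuting operators
\[
\nabla_v=\partial_v+\lambda\,\partial_v\Phi\qquad(v=x_1,\dots,x_n,u_1,\dots,u_m)
\]
on $B(x-p,u)[\lambda]$. Take the direct sum of these spaces over all phases, and write $[g;\Phi]$ for the element $g$ of the summand $\Phi$. The space $U_p$ of \textbf{formal integrals} is the quotient by the relations
\begin{equation}\label{stokes}
[\nabla_{u_i}g;\Phi]=\big[\,g|_{u_i=0};\,\Phi|_{u_i=0}\,\big],
\end{equation}
where the remaining variables on the right are renumbered in order.
\end{definition}

One may picture $[g;\Phi]$ as an indefinite integral of $g\exp(\lambda\Phi)$ up to $u=0$. Multiplication by $x_i$ and the operators $\partial_i:=\nabla_{x_i}$ respect \eqref{stokes}, so they act on $U_p$. We again write $\LL=\sum_ix_i\partial_i$. If $\psi$ is a polynomial map over $\Bbbk$ with $\psi(p')=p$, then substituting $\psi$ for $x$ in both $g$ and $\Phi$ gives a map $\psi^*:U_p\to U_{p'}$. These maps are functorial, and {\bf [M.1]} to {\bf [M.3]} hold by the ordinary product and chain rules. Note also that \eqref{stokes} preserves the polynomial $\Phi(x,0)$, so $U_p$ is graded by it.

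\begin{lemma}\label{invert}
For every integer $r\ge0$, the operator $\LL+r$ is invertible on $U_p$. Its inverse is
\[
G_r[g;\Phi]=\big[\,t^{r-1}g(tx,u);\,\Phi(tx,u)\,\big],\qquad t=1+u_0,
\]
where $u_0$ is a new integration variable, placed first.
\end{lemma}

\begin{proof}
The substitution is defined because $tx-p$ vanishes at $x=p$, $u_0=0$. The polynomial $\Phi(tp,0)$ lies in $\Bbbk$ at $t=0$ but not at $t=1$. So it is not constant, and $\Phi(tx,u)$ is a phase. The operation commutes with $\nabla_{u_i}$ and with setting $u_i=0$ for $i\ge1$, so it respects \eqref{stokes}.

Write $\tilde g=g(tx,u)$. The chain rule gives $\widetilde{\LL g}=\LL\tilde g=t\nabla_{u_0}\tilde g$. Hence both composites of $G_r$ and $\LL+r$ send $[g;\Phi]$ to
\[
\big[t^{r-1}(t\nabla_{u_0}+r)\tilde g;\tilde\Phi\big]=\big[\nabla_{u_0}(t^r\tilde g);\tilde\Phi\big]=[g;\Phi].\qedhere
\]
\end{proof}

\subsection{The Residue Map}

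For a phase $\Phi$ put $P(u)=\Phi(p,u)-\Phi(p,0)$ and $Q(x,u)=\Phi(x,u)-\Phi(p,u)$. Let $g\in W[[x-p,u]][\lambda]$. Since $Q$ vanishes at $x=p$, the product $g\exp(\lambda Q)$ is a power series in $x-p$ with coefficients in $W[[u]][\lambda]$. Applying $\ell_P$ to each coefficient, define
\[
\rho[g;\Phi]=\ell_P\big(g\exp(\lambda Q)\big)\in W[[x-p,\theta]].
\]

\begin{lemma}\label{rho}
This formula defines a linear map $\rho:U_p\to B(x-p,\theta)$ which commutes with $x_i$, $\partial_i$ and $\psi^*$. It vanishes on the summands with $m=0$.
\end{lemma}

\begin{proof}
Let $g$ have degree $k$ in $\lambda$. The coefficient of $(x-p)^\gamma$ in $g\exp(\lambda Q)$ has degree at most $k+|\gamma|$ in $\lambda$. By {\bf [R.1]}, the coefficient of $(x-p)^\gamma\theta^j$ in $\rho[g;\Phi]$ is therefore a combination of coefficients of $g$ of degree at most $|\gamma|+C(j+k+|\gamma|+2)$. So thinness is preserved. Next,
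\begin{align*}
(\nabla_{u_i}g)\exp(\lambda Q)&=(\partial_{u_i}+\lambda\,\partial_{u_i}P)\big(g\exp(\lambda Q)\big),\\
(\nabla_{x_i}g)\exp(\lambda Q)&=\partial_{x_i}\big(g\exp(\lambda Q)\big).
\end{align*}
The first identity and {\bf [R.2]} show that $\rho$ respects \eqref{stokes}. The second shows that it commutes with $\partial_i$. A substitution $\psi$ leaves $P$ unchanged and acts only on the variables $x$ of $g\exp(\lambda Q)$, so it commutes with $\rho$. The same holds for multiplication by $x_i$. Finally, $\ell_P=0$ when $m=0$.
\end{proof}

\begin{proposition}\label{kernel}
Let $\phi\in\Bbbk[x]$ be homogeneous with $\phi(p)\notin\Bbbk$, regarded as a phase with $m=0$. For each $r\ge0$, the map $g\mapsto\rho\,G_r[g;\phi]$ is a bijection from $B(x-p)$ onto the kernel of $\LL+r$ on $B(x-p,\theta)$.
\end{proposition}

\begin{proof}
Let $c=\phi(p)$ and $\kappa=\deg\phi$, so that $c\ne0$ and $\kappa\ge1$. Define power series
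\[
\tau=\Big(\frac{c+\theta}{\phi(x)}\Big)^{1/\kappa},\qquad y=\tau x,
\]
where $\tau$ has constant term $1$. Then $(y-p,\tau-1)$ is a system of formal coordinates, with inverse $x=y/\tau$ and $\theta=\phi(y)-c$. We have $\LL\tau=-\tau$ and $\LL y=0$. So in these coordinates $\LL+r=-\tau^{r+1}\partial_\tau\tau^{-r}$. By Lemma \ref{thin}(i), $g\mapsto\tau^rg(y)$ maps $B(x-p)$ onto the kernel of $\LL+r$, and setting $\tau=1$ shows that it is injective. As $\phi$ is an invertible power series, it suffices to prove that
\begin{equation}\label{formula}
\rho\,G_r[g;\phi]=\frac{\tau^r g(y)}{\kappa\,\phi(y)} .
\end{equation}

Each coefficient on either side is a fixed finite combination of coefficients of $g$, so we may take $g$ to be a scalar polynomial. Put $t=1+u$ and $a=t^{r-1}g(tx)$. The phase of $G_r[g;\phi]$ is $t^\kappa\phi(x)$, so $P=c(t^\kappa-1)$ has a simple zero at $u=0$. By {\bf [R.3]},
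\[
\rho\,G_r[g;\phi]=\sum_{j,k\ge0}\binom{j+k}{k}\Res_{u=0}\frac{\theta^j(-Q)^k\,a\,du}{P^{j+k+1}}
=\frac1{2\pi\sqrt{-1}}\oint\frac{a\,du}{P+Q-\theta}.
\]
Here the contour is a small fixed circle about $u=0$, and the series converges for $x-p$ and $\theta$ small. The denominator is $t^\kappa\phi(x)-c-\theta$, whose only zero inside the circle is $t=\tau$. The residue there is $\tau^{r-1}g(\tau x)/(\kappa\tau^{\kappa-1}\phi(x))$, which is \eqref{formula}.
\end{proof}

Let $N_p\subseteq U_p$ be the kernel of $\rho$. For $\phi$ as in Proposition \ref{kernel}, let
\[
I_{p,\phi}=\{[g;\phi]\mid g\in B(x-p)\}.
\]
By Lemma \ref{rho}, the spaces $N_p$ are preserved by $x_i$, $\partial_i$ and $\psi^*$, and $I_{p,\phi}$ is a $\Bbbk[x]$-submodule of $N_p$. By Proposition \ref{kernel}, the map $g\mapsto[g;\phi]$ is injective.

\begin{proposition}\label{local}
\begin{enumerate}[(i)]
\item For $r\ge0$, the map $N_p\oplus I_{p,\phi}\to N_p$ given by $(h,\iota)\mapsto(\LL+r)h+\iota$ is bijective.
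\item If $h_1,\dots,h_n\in N_p$ satisfy $\partial_ih_j=\partial_jh_i$, then $h=G_0\sum_ix_ih_i$ lies in $N_p$, and $\partial_jh=h_j$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $h'\in N_p$. For each $g$, the equation $h'=(\LL+r)h+[g;\phi]$ has the unique solution $h=G_r(h'-[g;\phi])$ in $U_p$. This lies in $N_p$ exactly when $\rho\,G_r[g;\phi]=\rho\,G_rh'$. Since $(\LL+r)\rho\,G_rh'=\rho h'=0$, Proposition \ref{kernel} shows that there is exactly one such $g$.

(ii) From $\partial_j\LL=(\LL+1)\partial_j$ we get $\partial_jG_0=G_1\partial_j$. Hence
\[
\partial_jh=G_1\Big(h_j+\sum_ix_i\partial_ih_j\Big)=h_j .
\]
It follows that $\partial_j\rho h=0$ for every $j$. By Lemma \ref{thin}, $\rho h$ comes from $B(\theta)=0$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $\Bbbk$ be a proper subfield of $\CC$, for example $\mathbb{Q}$ or $\mathbb{R}$. Then $\VEC_\Bbbk^{\sf op}$ has a differential category structure for which neither $\KK$ nor $\JJ$ is invertible, and which is made into a calculus category by infinitely many distinct integral transformations.
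\end{theorem}

\begin{proof}
Define
\[
M_n=\prod_{p\in\CC^n}\ \bigoplus_{\substack{\phi\in\Bbbk[x_1,\dots,x_n]\\ \phi(p)\notin\Bbbk}}N_p ,
\]
with $x_i$ and $\partial_i$ acting componentwise. For a polynomial map $\psi$ over $\Bbbk$, put
\[
(\psi^*h)_{p',\phi'}=\sum_{\phi\,:\,\phi\circ\psi=\phi'}\psi^*\big(h_{\psi(p'),\phi}\big).
\]
For each $p'$, only finitely many components of $h$ are involved. Functoriality and {\bf [M.1]} to {\bf [M.3]} are inherited from the spaces $N_p$. Also $M_0=0$, since there is no eligible $\phi$ when $n=0$. So $M$ is a substitution module, and it is exact by Proposition \ref{local}(ii).

The index $\phi$ serves to select a complement. Among the homogeneous components of $\phi$ whose value at $p$ is not in $\Bbbk$, let $\phi^p$ be the one of least degree. For $\zeta\in\Bbbk^\times$, put
\[
I^\zeta_n=\prod_p\ \bigoplus_\phi\ I_{p,\,\zeta\phi^p}\ \subseteq\ M_n .
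\]
If $\psi$ is linear and $\psi(p')=p$, then $(\phi\circ\psi)^{p'}=\phi^p\circ\psi$. Hence $I^\zeta$ is preserved by linear substitutions, and it is an Euler complement by Proposition \ref{local}(i). By Lemma \ref{modality} and Proposition \ref{complement}, each $\zeta$ gives an integral transformation $\sss^\zeta$ for $S_M$ which yields a calculus category.

Finally take $n=2$, a point $p$ with $p_1\notin\Bbbk$, and a nonzero $g\in B(x-p)$, which exists by Lemma \ref{thin}(ii). Let $h\in M_2$ have the single component $[g/x_1;\zeta x_1]$, at the index $(p,x_1)$. Then $x_1h$ is a nonzero element of $I_2^\zeta$, so neither $\KK$ nor $\JJ$ is invertible. Since $U_p$ is graded by $\Phi(x,0)$, we have $x_1h\notin I_2^{\zeta'}$ for $\zeta'\ne\zeta$. Thus $\sss^\zeta\ne\sss^{\zeta'}$ by Proposition \ref{complement}(i).
\end{proof}

\section{Examples}

We give three more separating examples. The first shows that the Poincar\'e condition, which is redundant under the hypotheses of Theorem \ref{unique}, is not redundant in general.

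\begin{example}
Repeat the construction of the previous section with $\CC[[v]]$ in place of $B(v)$. The vanishing of $B(\theta)$ was used only to prove exactness. So we still obtain an Euler complement, and an integral transformation satisfying the Second Fundamental Theorem. But now $I_1\ne0$. For a nonzero $\iota\in I_1$, the element $\iota\otimes x_1$ is closed, because there is only one variable, and its integral is zero. Hence the Poincar\'e condition fails.
\end{example}

Next is the second of the examples missing from \cite{CL}. The derivative acts on only one tensor factor, as it does in the Rota--Baxter example of \cite{CL} and in the free differential modalities of Garner and Lemay \cite{GL}.

\begin{example}\label{exmon}
Over a field of characteristic zero, let $SV$ be the free commutative algebra on $V$ equipped with an idempotent algebra endomorphism $c$. Thus $SV=\Sym(V\oplus V)$ consists of the polynomials $f(\bar x,x)$, where $x$ is a basis of $V$ and $\bar x=c(x)$, and $cf=f(\bar x,\bar x)$. This is an algebra modality. It is monoidal, since the Seely maps are invertible.

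Put $\dd f=\sum_i(\partial f/\partial x_i)\otimes x_i$. Substituting $f$ into $g$ gives $g(cf,f)$, and $\dd(cf)=0$, so {\bf [d.4]} is the ordinary chain rule. The other axioms are clear. The map $\JJ$ multiplies a monomial by one more than its degree in $x$, so it is invertible. By Theorem \ref{known}(i), there is an integral transformation satisfying the Poincar\'e condition. However $\dd\bar x_i=0$ and $S(0)\bar x_i=0$, so no integral transformation satisfies the Second Fundamental Theorem.
\end{example}

The last example has a monoidal modality, antiderivatives, and two calculus structures. So cancellation cannot be omitted from either part of Theorem \ref{unique}, and {\bf [s.m]} cannot in general be omitted from the uniqueness theorem of \cite{CL}.

\begin{example}\label{exrel}
Consider sets whose elements have colour $0$ or $1$, and relations which relate only elements of the same colour. Addition is union. The tensor product is the cartesian product, where a pair has the larger of its two colours.

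Let $SX$ be the set of monomials in finitely many elements of $X$ with exponents in $\mathbb{N}\cup\{\omega\}$. Equivalently, a monomial is a countable family in $X$ taking finitely many values, up to reindexing. It has colour $1$ exactly when one of its members does. The relation $S(R)$ holds between two monomials if their members can be matched bijectively along $R$. The maps $\eta$, $\mu$ and the product are given by singletons, flattening and concatenation, and
\[
\dd m=\sum_{m=m'x}m'\otimes x .
\]
Without colours, this is the model with infinite multiplicities of Carraro, Ehrhard and Salibra \cite{CES}. All its structure preserves colours.

In terms of families, the axioms are checked as for finite multisets, with one additional point. For the naturality of $\mu$, a matching out of $\mu(N)$ must be distributed over the members of $N$ using only finitely many different matchings. To arrange this, whenever a member contains $x$ infinitely often and the pair $(x,y)$ is used infinitely often overall, let that member use $(x,y)$ infinitely often. This changes neither the member nor the total, and the remaining multiplicities are bounded.

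The Seely maps are invertible and $\KK=1$. So the modality is monoidal and has antiderivatives, with integral $\dd^\circ$. Call a monomial \emph{heavy} if some element of colour $1$ has exponent $\omega$, and define
\[
\sss(m\otimes x)=\begin{cases}0&\text{if $m$ is heavy and $x$ has colour $0$,}\\ mx&\text{otherwise.}\end{cases}
\]
This is natural, because two monomials related by $S(R)$ are both heavy or both not. Multiplying by one element does not affect heaviness, so {\bf [s.1]} and {\bf [s.3]} hold. Each side of {\bf [s.2]} for $m\otimes x$ and $m'\otimes x'$ is either $mm'xx'$ or $0$. On both sides it is nonzero:
\begin{itemize}
\item always, if neither monomial is heavy;
\item exactly when $x$ has colour $1$, if only $m$ is heavy (and symmetrically for $m'$);
\item exactly when both $x$ and $x'$ have colour $1$, if both monomials are heavy.
\end{itemize}
A heavy monomial contains an element of colour $1$, so $\sss\dd m=m$ for every $m\ne1$. This gives the Second Fundamental Theorem. Since $\dd^\circ$ satisfies the Poincar\'e condition, every map $h$ as in that condition factors through $1\otimes\dd$. As $\dd\sss\dd=\dd$, the condition holds for $\sss$ as well. Thus $\sss\ne\dd^\circ$ is a second calculus structure.
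\end{example}

\section{Conclusion}

Having antiderivatives is strictly stronger than being a calculus category, even on real vector spaces. When there are negatives, the fundamental theorems invert $\JJ$ on one side, and on the other side up to a nilpotent error. Theorem \ref{main} shows that this error does occur. Once $\KK$ is invertible, the calculus structure is unique if addition is cancellative, and need not be unique otherwise.

Our proof of $\Psi\JJ=1$ uses cancellation. Example \ref{exrel} shows that the companion formula $\sss=\dd^\circ(\Psi\otimes1)$ can fail without it. We do not know whether $\JJ$ has a one-sided inverse in every calculus category with non-cancellative addition.

\end{document}
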